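\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\M{\mathcal M}
\def\V{\mathcal V}
\def\CM{\mathcal H}
\def\T{\mathcal T}
\def\Ob{\overline\Omega}
\def\tD{\tilde D}
\def\tf{\tilde f}
\def\tu{\tilde u}
\def\tmu{\tilde\mu}
\def\bc{\mathbf c}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}

\title{On the determination of a reaction-diffusion equation from measurements at a single point, in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with the equation $u_t-\nabla\cdot(D(x)\nabla u)=f(x,u)$ in a bounded domain of $\R^N$, $N\ge1$. Both $D$ and $f$ are unknown. They are smooth in $x$, and $f$ is analytic in $u$ and vanishes at $u=0$. We prove that, for almost every initial condition drawn from a Gaussian field of large but finite smoothness, the initial condition and the time series $u(t,x_0)$, $0<t<\varepsilon$, recorded at one point, determine $D$ and $f$ in the whole region visible from $x_0$. This gives the entire equation in a geodesically convex domain. Only one solution is observed, no derivative is measured, and no input is applied. In an arbitrary domain, the same conclusion holds everywhere if $u$ is measured in any small open set. We also prove a logarithmic stability estimate for the growth rate in the Fisher-KPP equation.
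\end{abstract}

\section{Introduction and ecological background}

Reaction-diffusion equations have been used to describe the growth and dispersal of populations since the works of Fisher \cite{Fis} and Kolmogorov, Petrovsky and Piskunov \cite{KPP}. For a heterogeneous habitat $\Omega\subset\R^N$, the reference model is that of Shigesada, Kawasaki and Teramoto \cite{SKT}:
\begin{equation}\label{skt}
\frac{\partial u}{\partial t}-\nabla\cdot(D(x)\nabla u)=u\,(\mu(x)-\gamma(x)u),\quad t>0,\ x\in\Omega .
\end{equation}
Here $u$ is the population density, $D$ the diffusion coefficient, $\mu$ the intrinsic growth rate and $\gamma$ the competition coefficient. The fate of the population depends on the spatial arrangement of these coefficients \cite{CC}. They are rarely accessible to direct measurement and must be inferred from observations of $u$. The form of the reaction term may itself be unknown, for instance when an Allee effect is suspected. We therefore replace the right-hand side of \eqref{skt} by an unknown function $f(x,u)$.

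The classical approach to this inverse problem uses Carleman estimates \cite{BK,IY98}; see \cite{CR08,CR13} for the Fisher-KPP equation. It requires $u$ in the whole domain at some positive time. Much less is known when the only global information is the initial condition. For linear equations, a zeroth-order coefficient is determined by boundary measurements under geometric conditions \cite{Kli,IY22}, or by measurements on any part of the boundary if the Fourier coefficients of the initial condition decay at a stretched exponential rate \cite{IY23}. The general case is stated as open in \cite{IY23}. Generic results for linear equations on closed manifolds, with observations in an open set, can be found in \cite{FK}.

In dimension one, Roques and Cristofol \cite{RC} showed that one point can be enough: the initial condition and the values of $u$ and $u_x$ at $x_0$ for small times determine a piecewise analytic $\mu$. Cristofol, Garnier, Hamel and Roques \cite{CGHR} then determined $k$ coefficients of a polynomial reaction term from $k$ such experiments. These proofs rest on Hopf's lemma, and the obstacle to using them when $N\ge2$ is pointed out in \cite{RC}. A count of variables even suggests that no such result should hold, since the measurement is a function of $t$ alone (see the comments in \cite{KR}). One-point results in higher dimension are known for other equations when a whole family of inputs can be applied \cite{ST,Tzo}. Single-experiment results are known for specially designed or white noise sources, with measurements on a boundary \cite{CY,HLO}. Recently, Alberti, Sanna and Santacesaria \cite{ASS} proved that one random experiment identifies, in several problems, unknowns lying in a \emph{finite-dimensional} class.

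Here we show that, in any dimension, the couple $(D,f)$ is determined by (i) the initial density and (ii) the density $u(t,x_0)$ at one point for $t\in(0,\varepsilon)$. This holds for almost every initial density, in the region visible from $x_0$. The unknowns are not assumed to be analytic in $x$ or to depend on finitely many parameters. To our knowledge, no result of this type was available for $N\ge2$, even for the single coefficient $\mu$ of a linear equation.

The proof has three ingredients. First, the measurement is continued to imaginary times, where the equation becomes a nonlinear Schr\"odinger equation. Complex times were used for nonlinear heat equations by Masuda \cite{Mas}, and heat and Schr\"odinger boundary data were compared in \cite{KKLM} in the linear case. Second, geometrical optics, used much as in \cite{BD}, show that two different models respond differently to $n$ independent perturbations of the initial condition, with a gap that is only polynomially small in $n$. Third, we compare the resulting Gaussian small ball probabilities with the metric entropy of the set of models. This last step is an infinite-dimensional, quantitative form of the dimension count in \cite{SYC,Son,ASS}.

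Section \ref{sec:res} contains the hypotheses and the results. The uniqueness results are proved in Section \ref{sec:proof} and the stability estimate in Section \ref{sec:stab}. Section \ref{sec:disc} discusses their scope. The direct problem in complex time is treated in Appendix A.

\section{Hypotheses and main results}\label{sec:res}

Let $\Omega\subset\R^N$, $N\ge1$, be a bounded connected open set with $C^\infty$ boundary. Given constants $\alpha,\beta\ge0$ with $\alpha+\beta>0$, we consider the problem
$$
\left\{\begin{array}{ll}
\partial_tu-\nabla\cdot(D(x)\nabla u)=f(x,u), & t>0,\ x\in\Omega,\\
\mathcal Bu:=\alpha u+\beta\,\partial_{\mathbf n}u=0, & t>0,\ x\in\partial\Omega,\\
u(0,x)=u_0(x), & x\in\Omega .
\end{array}\right.\eqno{(\mathcal P_{D,f})}
$$

Our hypotheses on the coefficients are as follows. A \emph{model} is a couple $m=(D,f)$ such that $D\in C^\infty(\Ob)$ is positive on $\Ob$, and $f:\Ob\times\R\to\R$ satisfies $f(\cdot,0)=0$ and is analytic in $u$ in the following sense. For each $R>0$ there is $\delta>0$ such that $f$ extends to a $C^\infty$ function on $\Ob\times([-R,R]+i[-\delta,\delta])$, holomorphic in the second variable. Polynomials in $u$ with smooth coefficients and no constant term are examples.

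We next describe the initial conditions. The norm of $H^j(\Omega)$ is denoted by $\|\cdot\|_j$. We fix an integer $p\ge4N+7$ and a real function $g\in C^\infty(\Ob)$, and we work in the real affine space
$$X:=g+H^{2p}_0(\Omega).$$
For $v\in X$, the time derivatives at $t=0$ of the solution starting from $v$ are given formally by $v^{(0)}=v$ and
$$v^{(j+1)}=\nabla\cdot(D\nabla v^{(j)})+\partial_t^j\Big[f\Big(x,\sum_{l\le j}v^{(l)}t^l/l!\Big)\Big]_{t=0}.$$
We denote by $\M$ the set of models satisfying the compatibility conditions
\begin{equation}\label{comp}
\mathcal Bg^{(j)}=0\ \hbox{ on }\partial\Omega,\quad 0\le j<p .
\end{equation}
The main case is $g=0$, and \emph{all models then belong to $\M$}. For $m\in\M$ and $u_0\in X$, problem $(\mathcal P_{D,f})$ has a unique classical solution on some time interval.

The initial condition is a realization of $u_0=\bar u+\xi$. Here $\bar u\in X$ is arbitrary, and $\xi$ is a centered Gaussian random element of $H^{2p}_0(\Omega)$ with Cameron-Martin space $\CM$ (see \cite{Bog}). We assume throughout that $\xi$ has finite smoothness, in the sense that, for some integer $s\ge2p$,
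\begin{equation}\label{hypH}
\CM\hbox{ contains all real functions of }H^s(\Omega)\hbox{ with compact support in }\Omega .
\end{equation}
A standard example is $\xi=\rho\,\xi_0$. Here $\xi_0$ is a Mat\'ern field on $\R^N$, with spectral density $(1+|\zeta|^2)^{-s}$ and $s>2p+N/2$, and $\rho\in C^\infty(\Ob)$ is positive in $\Omega$ and vanishes to infinite order on $\partial\Omega$. If $g=0$ and $\bar u=\rho$, then $u_0>0$ in $\Omega$ with positive probability. The results below therefore also apply to random densities conditioned to be positive.

Lastly, we equip $\Omega$ with the metric $D(x)^{-1}dx^2$. A geodesic arc issued from $x_0\in\Omega$ is called \emph{regular} if it lies in $\Omega$, has no self-intersection, and contains no point conjugate to $x_0$. The \emph{visible set} $\V(D,x_0)$ consists of $x_0$ and the endpoints of the regular arcs. It is open, by the inverse function theorem. If $D$ is constant, it is the set of the points $y$ such that $[x_0,y]\subset\Omega$.

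In the statements below, $u$ and $\tu$ are the solutions of $(\mathcal P_{D,f})$ and $(\mathcal P_{\tD,\tf})$ with the same initial condition $u_0$. Our main result is the following.

\begin{theorem}\label{th1}
Let $x_0\in\Omega$. Almost surely, $u_0$ has the following property. For all $(D,f)$ and $(\tD,\tf)$ in $\M$, if
\begin{equation}\label{meas}
u(t,x_0)=\tu(t,x_0)\ \hbox{ for all }t\in(0,\varepsilon)
\end{equation}
for some $\varepsilon>0$, then $D=\tD$ in $\V(D,x_0)$ and $f=\tf$ in $\V(D,x_0)\times\R$. In particular, if $\V(D,x_0)$ is dense in $\Omega$, then $(D,f)=(\tD,\tf)$.
\end{theorem}

The visible set is dense whenever each point of $\Omega$ is joined to $x_0$ by a length-minimizing geodesic lying in $\Omega$, because the interior points of such a geodesic are visible. This covers every $D$ when $N=1$, and constant $D$ when $\Omega$ is star-shaped with respect to $x_0$. No geometric condition is imposed on $\tD$. In these cases, one time series determines the three functions $D$, $\mu$ and $\gamma$ in \eqref{skt}.

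When the measurement is made in an open set, however small, the geometry plays no role.

\begin{theorem}\label{th2}
Almost surely, $u_0$ has the following property. For all $(D,f)$ and $(\tD,\tf)$ in $\M$, if $u=\tu$ in $(0,\varepsilon)\times\omega$ for some $\varepsilon>0$ and some nonempty open set $\omega\subset\Omega$, then $(D,f)=(\tD,\tf)$.
\end{theorem}

Some initial conditions must be excluded in Theorem \ref{th1}, but they are also exceptional in the topological sense.

\begin{proposition}\label{prop}
(a) If $\Omega$ is a ball centered at $x_0$ and $g=0$, the property in Theorem \ref{th1} fails for every radial $u_0$.

(b) The initial conditions for which the property in Theorem \ref{th1} or in Theorem \ref{th2} fails form a meager subset of $X$. If $g=0$, the nonnegative ones form a meager subset of $\{v\in X:v\ge0\}$.
\end{proposition}

The method also gives a stability estimate. We state it for the growth rate.

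\begin{theorem}\label{th3}
There are an integer $L$ and an exponent $\vartheta>0$, depending only on $N$ and $s$, with the following property. Let $\Omega$ be convex and $g=0$. Fix $x_0\in\Omega$, a compact set $K\subset\Omega$, a function $\gamma\in C^\infty(\Ob)$, and constants $D,M,\varepsilon>0$. Almost surely, there is $C>0$ such that, for all $\mu,\tmu\in C^\infty(\Ob)$ with $C^L$ norms at most $M$, the solutions associated with $u(\mu-\gamma u)$ and $u(\tmu-\gamma u)$ satisfy
$$\|\mu-\tmu\|_{L^\infty(K)}\le C\,|\log\mathcal E|^{-\vartheta}\quad\hbox{whenever}\quad\mathcal E:=\sup_t|u(t,x_0)-\tu(t,x_0)|\le\tfrac12 .$$
The supremum is over the times $t\in(0,\varepsilon)$ at which both solutions exist.
\end{theorem}

\begin{remarks}\rm
\begin{itemize}
\item The exceptional set does not depend on the models. One realization of $u_0$ distinguishes all couples of models at once, including models chosen after $u_0$ is known.
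\item Since $\bar u$ is arbitrary, every element of $X$ acquires these properties after an arbitrarily small random perturbation.
\item It is shown in \cite{RC,CGHR} that uniqueness may fail in dimension one if $u_x$ is not measured, or if there are fewer experiments than coefficients. By Theorem \ref{th1}, for smooth coefficients, both failures are confined to a null set of initial conditions.
\end{itemize}
\end{remarks}

\section{Proofs}\label{sec:proof}

We set
$$\kappa:=3s+6,\qquad L:=1+2(N+2)(3\kappa+3).$$
Let $B$ be a closed ball of $X$, let $R=\sup_{v\in B}\|v\|_\infty$, and for an integer $\nu\ge1$ let $\Pi_\nu=[-R-1,R+1]+i[-1/\nu,1/\nu]$. We denote by $\M_\nu$ the set of the models in $\M$ such that $f$ extends to $\Ob\times\Pi_\nu$ as above and
$$D\ge1/\nu,\qquad\|D\|_{C^L(\Ob)}\le\nu,\qquad\|f\|_{C^L(\Ob\times\Pi_\nu)}\le\nu .$$
For a given $B$, each element of $\M$ belongs to $\M_\nu$ for large $\nu$. On $\M_\nu$ we use the distance
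$$d(m,\tilde m)=\|D-\tD\|_{C^1(\Ob)}+\|f-\tf\|_{C^0(\Ob\times\Pi_\nu)}.$$
We shall also use the Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
\|y\|_\infty\le C\|y\|_0^{1/2}\|y\|_N^{1/2}.
\end{equation}

\subsection{Measurements at imaginary times}

Let $\Sigma_r=\{t\in\C:\ \mathrm{Re}\,t\ge0,\ |t|\le r\}$. Let $E$ be the Banach space of the functions $w:\Sigma_r\to H^{2p}(\Omega;\C)$, holomorphic in the interior, such that $\partial_t^jw$ is continuous on $\Sigma_r$ with values in $H^{2p-2j}$ for $0\le j\le p$. Its norm is $\|w\|_E=\sum_{j\le p}\sup_{\Sigma_r}\|\partial_t^jw\|_{2p-2j}$. The next lemma is proved in Appendix A.

\begin{lemma}\label{lemA}
There are $r\in(0,1]$ and $C>0$, depending on $B$ and $\nu$, such that the following holds for $m,\tilde m\in\M_\nu$ and $v,v',v''\in B$.

(a) The solution with initial condition $v$ extends to a function $u[v]\in E$, with values in $\Pi_\nu$, which solves the problem on $\Sigma_r$. With $q_v:=\partial_uf(x,u[v])$, we have $\|u[v]\|_E+\|q_v\|_E\le C$.

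(b) For $\varphi\in H^{2p}_0(\Omega;\C)$, the problem $\partial_tw=\nabla\cdot(D\nabla w)+q_vw$, $\mathcal Bw=0$, $w(0)=\varphi$ has a unique solution $w_v[\varphi]\in E$, and $\|w_v[\varphi]\|_E\le C\|\varphi\|_{2p}$.

(c) $\|u[v']-u[v'']-w_v[v'-v'']\|_E\le C(\|v'-v\|_{2p}+\|v''-v\|_{2p})\|v'-v''\|_{2p}$.

(d) $|u[v]-\tu[v]|\le C\,d(m,\tilde m)^{1/2}$ on $\Sigma_r\times\Ob$.
\end{lemma}

For $\theta=(m,\tilde m)\in\M_\nu^2$, $v\in B$ and $\tau\in[0,r/2]$, we set
$$\Phi_\theta(v)(\tau)=(u[v]-\tu[v])(i\tau,x_0),\qquad(\Lambda_{\theta,v}\varphi)(\tau)=(w_v[\varphi]-\tilde w_v[\varphi])(i\tau,x_0).$$
These functions of $\tau$ are measured in the supremum norm $\|\cdot\|$. The map $\Lambda_{\theta,v}$ is complex linear, and it is the linearization of $\Phi_\theta$ at $v$. By the identity theorem and continuity up to the imaginary axis,
\begin{equation}\label{wick}
\hbox{if $u_0\in B$ and \eqref{meas} holds, then }\Phi_\theta(u_0)=0 .
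\end{equation}

We say that $\theta$ is \emph{$n$-separated on $B$} if there is a real subspace $W\subset\CM$, of dimension at most $2n$, with the following property: for each $v\in B$, there is a subspace $V\subset W$ of dimension $n$ such that
\begin{equation}\label{sep}
\|\Lambda_{\theta,v}\varphi\|\ge n^{-\kappa}\|\varphi\|_\CM\quad\hbox{for all }\varphi\in V .
\end{equation}
We first show that different models are $n$-separated for large $n$. We then show that $n$-separated models are very unlikely to give the same measurement.

\subsection{Different models are separated}

Let $m\in\M_\nu$, and let $\psi$ be real and smooth near a point $y\in\Omega$. For $z$ near $y$, the \emph{ray} $\sigma\mapsto x(\sigma,z)$ is the spatial part of the trajectory of the Hamiltonian $D(x)|\zeta|^2$ starting from $(z,\nabla\psi(z))$. Assume that
\begin{equation}\label{ray}
x(\sigma,y)\in\Omega\quad\hbox{and}\quad\det\partial_zx(\sigma,y)\ne0\quad\hbox{for }0\le\sigma\le\sigma_* .
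\end{equation}
Then, for some $\sigma_1>\sigma_*$ and some neighborhood $U$ of $y$, the map $(\sigma,z)\mapsto(\sigma,x(\sigma,z))$ is a diffeomorphism from $[0,\sigma_1]\times U$ onto a tube in $[0,\sigma_1]\times\Omega$. In this tube, the method of characteristics gives a smooth real function $S$ with
\begin{equation}\label{HJ}
\partial_\sigma S+D|\nabla S|^2=0,\quad S(0,\cdot)=\psi,\quad\partial_\sigma S(\sigma,x(\sigma,z))=-D(z)|\nabla\psi(z)|^2 .
\end{equation}
The operator $\T=\partial_\sigma+2D\nabla S\cdot\nabla+\nabla\cdot(D\nabla S)$ is an ordinary differential operator along the rays. Given $\chi\in C_c^\infty(U)$, we define $a_0$ and $a_1$ by
$$\T a_0=0,\quad\T a_1=i\nabla\cdot(D\nabla a_0)+i\,\partial_uf(x,v(x))\,a_0,\quad a_0(0,\cdot)=\chi,\quad a_1(0,\cdot)=0,$$
and we extend them by zero outside the tube. Note that $a_0(\sigma,x(\sigma,z))$ is $\chi(z)$ times a positive factor.

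\begin{lemma}\label{lemGO}
As $k\to+\infty$, uniformly in $v\in B$, $x\in\Omega$ and $0\le k\tau\le\sigma_1$,
$$w_v[\chi e^{ik\psi}](i\tau,x)=e^{ikS(k\tau,x)}\big(a_0+k^{-1}a_1\big)(k\tau,x)+O(k^{-2}).$$
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lemGO}:} Set $w(\tau)=w_v[\chi e^{ik\psi}](i\tau)$ and $q(\tau,x)=q_v(i\tau,x)$. Then $w$ solves the Schr\"odinger equation $\mathcal Lw=0$, where $\mathcal L=\partial_\tau-i\nabla\cdot D\nabla-iq$. Since $2p>2(3N+6)+N/2$, Lemma \ref{lemA}(a) shows that $q$ is bounded in $C^{3N+6}([0,r]\times\Ob)$. For a function $b(\sigma,x)$ evaluated at $\sigma=k\tau$, \eqref{HJ} gives
$$\mathcal L(e^{ikS}b)=e^{ikS}\big(k\T b-i\nabla\cdot(D\nabla b)-iqb\big).$$
Let $J=N+3$ and $b_0=a_0$. For $0\le j<J$, solve
$$\T b_{j+1}=i\nabla\cdot(D\nabla b_j)+iq(\sigma/k,x)\,b_j,\qquad b_{j+1}(0,\cdot)=0 .$$
The $b_j$ are supported on the rays issued from the support of $\chi$. For $j\ge1$, $b_j$ is bounded in $C^{3N+8-2j}$ uniformly in $k$ and $v$, so all the $b_j$ are bounded in $C^{N+2}$. The function $w^\sharp=e^{ikS}\sum_{j\le J}k^{-j}b_j$ has compact support in $\Omega$, equals $w$ at $\tau=0$, and satisfies $\mathcal Lw^\sharp=O(k^{-J})$. The $L^2$ energy estimate on $[0,\sigma_1/k]$ gives
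$$\|w-w^\sharp\|_0\le Ck^{-N-4}.$$
Moreover, $\|w\|_0\le C$ and $\|w\|_{2p}\le Ck^{2p}$, so $\|w\|_N\le Ck^N$ by interpolation. Also $\|w^\sharp\|_N\le Ck^N$. Hence $\|w-w^\sharp\|_\infty\le Ck^{-2}$ by \eqref{GN}. Finally, $q(\sigma/k,x)=\partial_uf(x,v(x))+O(k^{-1})$, so that $b_1=a_1+O(k^{-1})$. $\Box$

\medskip

We now choose the phase. Geodesics are parametrized with speed $2$. Let $\Gamma:[0,\sigma_*]\to\Omega$ be a regular arc from $x_0$ to $y$, and prolong it slightly to a regular arc ending at $y'$. By Jacobi's criterion, no two points of the longer arc are conjugate. Thus $\exp_{y'}$ is a diffeomorphism from a neighborhood of the corresponding segment onto a neighborhood of this arc. By Gauss' lemma, $\psi=|\exp_{y'}^{-1}|$ is smooth near $\Gamma([0,\sigma_*])$ and satisfies
$$D|\nabla\psi|^2=1,\qquad\Gamma'=-2D\nabla\psi(\Gamma).$$
We call $\psi$ a \emph{phase attached to $\Gamma$}. Its rays are the flow lines of $2D\nabla\psi$, so \eqref{ray} holds and $S=\psi-\sigma$. For $\sigma$ near $\sigma_*$, the ray issued from $\Gamma(\sigma)$ runs backward along $\Gamma$ and reaches $x_0$ at time $\sigma$.

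\begin{lemma}\label{lemSep}
Let $\theta=(m,\tilde m)\in\M^2$, $v_*\in X$ and $\V=\V(D,x_0)$. For $v\in X$, set $Q_v(x)=(\partial_uf-\partial_u\tf)(x,v(x))$. Assume that either
$$\hbox{(i) $D=\tD$ in $\V$ and $Q_{v_*}\not\equiv0$ in $\V$,}\qquad\hbox{or (ii) $D\not\equiv\tD$ in $\V$.}$$
Then, for every closed ball $B$ contained in a small enough neighborhood of $v_*$ and every $\nu$ such that $\theta\in\M_\nu^2$, the couple $\theta$ is $n$-separated on $B$ for all large $n$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lemSep}:} In each case we shall choose a regular arc $\Gamma:[0,\sigma_*]\to\Omega$, with $\sigma_*>0$, endpoint $y$ and attached phase $\psi$, such that \eqref{ray} holds for both $D$ and $\tD$. We then take $\chi\ge0$ with small support and $\chi(y)>0$. We also take a smooth function $\eta\ge0$ of integral one, supported in a small interval around $\sigma_*$ which lies in $(0,\sigma_1)$ and on which $a_0(\cdot,x_0)\ge c>0$. For $1\le j,l\le n$, we set
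$$k_l=n^3+ln,\qquad\varphi_l=\chi e^{ik_l\psi},\qquad T_jh=\int\eta(\sigma)e^{ik_j\sigma}h(\sigma/k_j)\,d\sigma,\qquad P_{jl}=T_j\Lambda_{\theta,v}\varphi_l .$$
Note that $|T_jh|\le\|h\|$ and $k_l/k_j=1+O(1/n)$. The constants below may depend on $\theta$, $B$ and $\nu$, but not on $n$ or on $v\in B$. We first prove that, for large $n$,
\begin{equation}\label{P}
|P\bc|\ge n^{-4}|\bc|\quad\hbox{for all }\bc\in\C^n,
\end{equation}
where $|\cdot|$ is the Euclidean norm.

\medskip\noindent\textit{Step 1: We prove \eqref{P} in case (i).}

Since $Q_{v_*}$ does not vanish identically on all regular arcs, we can choose $\Gamma$ such that $I_v(\sigma):=\int_0^\sigma Q_v(\Gamma(\lambda))\,d\lambda$ satisfies $I_{v_*}(\sigma_*)\ne0$. For $v$ near $v_*$ and $\eta$ with small support, $I_v$ has a constant sign and $|I_v|\ge c$ on the support of $\eta$.

A thin enough tube lies in $\V$, where $D=\tD$. The two models thus have the same $S$ and $a_0$, and $\T(a_1-\tilde a_1)=iQ_va_0$. Integrating along the ray that ends at $x_0$, we get
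$$b(\sigma):=(a_1-\tilde a_1)(\sigma,x_0)=i\,a_0(\sigma,x_0)\,I_v(\sigma).$$
This function is bounded in $C^2$. Lemma \ref{lemGO} gives
\begin{equation}\label{Pjl}
P_{jl}=\frac{e^{ik_l\psi(x_0)}}{k_l}\int\eta(\sigma)\,e^{i\sigma(k_j^2-k_l^2)/k_j}\,b(k_l\sigma/k_j)\,d\sigma+O(n^{-6}).
\end{equation}
Hence $|P_{jj}|\ge cn^{-3}$. For $l\ne j$ we have $|k_j^2-k_l^2|/k_j\ge n|j-l|$, and two integrations by parts give $|P_{jl}|\le Cn^{-5}|j-l|^{-2}+Cn^{-6}$. Therefore $\sum_{l\ne j}|P_{jl}|\le Cn^{-5}$. Choosing $j$ such that $|c_j|$ is maximal, we obtain $|P\bc|\ge cn^{-3}|c_j|\ge cn^{-7/2}|\bc|$ for large $n$. This proves \eqref{P}.

\medskip\noindent\textit{Step 2: We prove \eqref{P} in case (ii).}

Denote by $\Gamma_e$ the geodesic issued from $x_0$ in the direction $e$. Some regular arc $\Gamma_e$ meets the support of $D-\tD$. Let $\sigma^0$ be the first time at which it does so. There are $e_j\to e$ and $\sigma^j\to\sigma^0$, with $\sigma^j>0$, such that $D\ne\tD$ at $\Gamma_{e_j}(\sigma^j)$. If $\sigma^0>0$, this is because the exponential map is open at that point. If $\sigma^0=0$, it is true after replacing $e$ by a limit of suitable directions.

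Fix $\ell>\sigma^0$ close to $\sigma^0$. Let $\psi^j$ and $\psi^0$ be the phases built from the points $y'=\Gamma_{e_j}(\ell)$ and $y'=\Gamma_e(\ell)$. Then $\psi^j\to\psi^0$ smoothly near $\Gamma_e([0,\sigma^0])$. Condition \eqref{ray} holds for $\tD$ with the data $(\Gamma_e(\sigma^0),\psi^0,\sigma^0)$. Indeed, this is trivial if $\sigma^0=0$. Otherwise $D-\tD$ vanishes to infinite order on $\Gamma_e([0,\sigma^0])$, so the ray and its linearization are the same for $D$ and $\tD$ up to time $\sigma^0$. Since \eqref{ray} is an open condition, it also holds for $\tD$ with the data $(\Gamma_{e_j}(\sigma^j),\psi^j,\sigma^j)$ for some large $j$. We take this arc and this phase as $\Gamma$ and $\psi$.

We now have $D(y)\ne\tD(y)$. By \eqref{HJ}, $\partial_\sigma\tilde S=-\tD(z)/D(z)$ on the $\tD$-ray issued from $z$. If $\chi$ has small support, it follows that $|1+\partial_\sigma\tilde S|\ge c$ on the support of $\tilde a_0$. By Lemma \ref{lemGO}, the contribution of $\tilde w_v[\varphi_l]$ to $P_{jl}$ is
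$$-\int\eta(\sigma)\exp\big(ik_j\sigma+ik_l\tilde S(k_l\sigma/k_j,x_0)\big)\,\tilde a_0(k_l\sigma/k_j,x_0)\,d\sigma+O(n^{-3}).$$
The derivative of the phase is $k_j(1+(k_l/k_j)^2\partial_\sigma\tilde S)$, whose modulus is at least $cn^3$. One integration by parts shows that this contribution is $O(n^{-3})$.

The contribution of $w_v[\varphi_l]$ has the form \eqref{Pjl}, with $a_0(\cdot,x_0)$ in place of $b$, without the factor $1/k_l$, and with an error $O(n^{-3})$. Thus $|P_{jj}|\ge c$ and $\sum_{l\ne j}|P_{jl}|\le Cn^{-2}$, and \eqref{P} follows as in Step 1.

\medskip\noindent\textit{Step 3: We pass to real perturbations.}

Set $\varphi_\bc=\sum_lc_l\varphi_l$ and $W=\{\varphi_\bc+\overline{\varphi_\bc}:\bc\in\C^n\}$. This space does not depend on $v$. The conjugate wave $\overline{\varphi_\bc}$ travels away from $x_0$ and may come back after reflections. The following argument avoids any analysis of it.

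The map $G\bc=\big(T_j\Lambda_{\theta,v}(\varphi_\bc+\overline{\varphi_\bc})\big)_{j\le n}$ is real linear on $\C^n\simeq\R^{2n}$, and $G\bc-iG(i\bc)=2P\bc$. By \eqref{P},
$$|G\bc|+|G(i\bc)|\ge2n^{-4}|\bc| .$$
Let $F$ be the real span of the right singular vectors of $G$ whose singular values are smaller than $n^{-4}$. The last inequality gives $F\cap iF=\{0\}$, so that $\dim_\R F\le n$. Hence $|G\bc|\ge n^{-4}|\bc|$ on a real subspace of dimension $n$. For $\bc$ in this subspace, the function $\varphi=\varphi_\bc+\overline{\varphi_\bc}$ satisfies
$$\|\Lambda_{\theta,v}\varphi\|\ge n^{-1/2}|G\bc|\ge n^{-9/2}|\bc| .$$
In particular, these functions $\varphi$ form a space $V$ of dimension $n$. By \eqref{hypH} and the closed graph theorem, $\|\varphi\|_\CM\le C\|\varphi\|_s$ for the functions supported in the support of $\chi$. Thus $\|\varphi\|_\CM\le Cn^{3s+1/2}|\bc|$. Since $\kappa=3s+6$, \eqref{sep} holds for large $n$. $\Box$

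\subsection{Separated models give different measurements}

Given $B$ and $\nu$, let $\Theta_n$ be the set of the couples $\theta\in\M_\nu^2$ which are $n$-separated on $B$. We set
$$\delta_n=n^{-3\kappa-3},\qquad Z_n(B,\nu)=\Big\{v\in B:\ \inf_{\theta\in\Theta_n}\|\Phi_\theta(v)\|\le\delta_n\Big\}.$$
This set is closed, since the maps $\Phi_\theta$ are uniformly Lipschitz on $B$ by Lemma \ref{lemA}(b) and (c).

\begin{lemma}\label{lemProb}
There is $C>0$ such that $\mathbb P(u_0\in Z_n(B,\nu))\le(C/n)^n$ for all large $n$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lemProb}:}

\medskip\noindent\textit{Step 1: We reduce to $e^{Cn}$ couples of models.}

The elements of $\M_\nu$ are bounded in $C^L$ and depend on at most $N+2$ real variables. By the entropy bound of Kolmogorov and Tikhomirov \cite{KT}, $\M_\nu$ can be split into at most $\exp(C\delta^{-(N+2)/(L-1)})$ subsets of $d$-diameter at most $\delta$, for $0<\delta\le1$. We take $\delta=c\,\delta_n^2$. By the choice of $L$, the number of subsets is at most $e^{Cn}$.

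By Lemma \ref{lemA}(d), we can therefore select at most $e^{Cn}$ elements of $\Theta_n$ such that each $\Phi_\theta$, $\theta\in\Theta_n$, is within $\delta_n$ of one of the selected maps, uniformly on $B$. Hence $Z_n(B,\nu)$ is covered by at most $e^{Cn}$ closed sets of the form
$$Z=\{v\in B:\|\Phi_\theta(v)\|\le2\delta_n\},\qquad\theta\in\Theta_n .$$

\noindent\textit{Step 2: We estimate the probability of one such set.}

Let $W$ be the space associated with $\theta$. We can write $\xi=\xi_W+\xi'$, where $\xi_W$ is a standard Gaussian vector of the Euclidean space $(W,\|\cdot\|_\CM)$, independent of $\xi'$ \cite{Bog}. We condition on $\xi'$, so that $u_0$ lies in a fixed affine space $\mathcal A$ parallel to $W$. As $\dim W\le2n$, a volume argument shows that $\mathcal A\cap B$ is covered by at most $(Cn^{\kappa+1})^{2n}$ closed balls of radius $n^{-\kappa-1}$ for the norm $\|\cdot\|_{2p}$, centered in $\mathcal A\cap B$.

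Consider one of these balls, with center $v$, and let $V$ be as in \eqref{sep}. Let $v'$ and $v''$ be two points of $Z$ in this ball, with $v'-v''\in V$. Lemma \ref{lemA}(c) and the continuous embedding $\CM\subset H^{2p}$ give, for large $n$,
$$4\delta_n\ge\|\Phi_\theta(v')-\Phi_\theta(v'')\|\ge(n^{-\kappa}-Cn^{-\kappa-1})\|v'-v''\|_\CM\ge\tfrac12n^{-\kappa}\|v'-v''\|_\CM .$$
Thus the part of $Z$ in this ball meets each affine space parallel to $V$ in a set of $\CM$-diameter at most $8n^\kappa\delta_n$. In $\R^n$, a set of diameter $\delta$ has standard Gaussian measure at most $\delta^n$. By Fubini's theorem, this part of $Z$ has conditional probability at most $(8n^\kappa\delta_n)^n$.

Summing over the balls and over the sets $Z$, we obtain
$$\mathbb P(u_0\in Z_n(B,\nu))\le e^{Cn}\,(Cn^{\kappa+1})^{2n}\,(8n^{-2\kappa-3})^n\le(C'/n)^n .\qquad\Box$$

\subsection{Proofs of the uniqueness results}

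\noindent\underline{Proof of Theorem \ref{th1}:}

\medskip\noindent\textit{Step 1: We define an event of probability one.}

Fix a countable family of closed balls of $X$ whose interiors form a base of the topology. By Lemma \ref{lemProb} and the Borel-Cantelli lemma, almost surely,
\begin{equation}\label{ev1}
\hbox{for all these $B$ and all $\nu$, $\ u_0\in Z_n(B,\nu)$ for only finitely many $n$.}
\end{equation}
We also have, almost surely,
\begin{equation}\label{ev2}
u_0\hbox{ is not }C^\infty\hbox{ in any nonempty open subset of }\Omega .
\end{equation}
Indeed, let $\omega'\subset\subset\Omega$ be a ball with rational center and radius, and let $\mathcal S=\{v\in X:v|_{\omega'}\in H^{s+1}(\omega')\}$. This set is a countable union of closed sets. Take $\varphi\in H^s\setminus H^{s+1}$ with compact support in $\omega'$, so that $\varphi\in\CM$. The sets $\mathcal S+\lambda\varphi$, $\lambda\in\R$, are pairwise disjoint. If $\mathcal S$ had positive probability, so would all of them, by the Cameron-Martin theorem. This is impossible, and \eqref{ev2} follows.

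From now on, $u_0$ satisfies \eqref{ev1} and \eqref{ev2}. Let $\theta\in\M^2$ satisfy \eqref{meas}, and set $\V=\V(D,x_0)$ and $h=\partial_uf-\partial_u\tf$.

\medskip\noindent\textit{Step 2: We prove that $D=\tD$ and $h(x,u_0(x))=0$ in $\V$.}

Otherwise, Lemma \ref{lemSep} applies with $v_*=u_0$. It gives a ball $B\ni u_0$ of our family and an integer $\nu$ such that $\theta\in\Theta_n$ for all large $n$. By \eqref{wick}, $\Phi_\theta(u_0)=0$. Thus $u_0\in Z_n(B,\nu)$ for all large $n$, which contradicts \eqref{ev1}.

\medskip\noindent\textit{Step 3: We prove that $f=\tf$ in $\V\times\R$.}

Assume that $\partial_u^jh(x,u_0(x))=0$ in $\V$ for some $j\ge0$. If $\partial_u^{j+1}h(x_1,u_0(x_1))\ne0$ at some $x_1\in\V$, the implicit function theorem shows that the continuous function $u_0$ is $C^\infty$ near $x_1$. This contradicts \eqref{ev2}. By induction, for each $x\in\V$, the analytic function $h(x,\cdot)$ vanishes to infinite order at $u_0(x)$, and so it vanishes on $\R$. Since $f(x,0)=\tf(x,0)=0$, we conclude that $f(x,\cdot)=\tf(x,\cdot)$. $\Box$

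\medskip

\noindent\underline{Proof of Theorem \ref{th2}:} Almost surely, the property in Theorem \ref{th1} holds at all rational points of $\Omega$. Assume that $u=\tu$ in $(0,\varepsilon)\times\omega$. Let $\Omega_1$ be the interior of the set of the points $x\in\Omega$ where $D(x)=\tD(x)$ and $f(x,\cdot)=\tf(x,\cdot)$. By Theorem \ref{th1}, $\Omega_1$ contains a rational point of $\omega$. Let $\Omega_2$ be the connected component of $\Omega_1$ containing this point.

In $(0,\varepsilon)\times\Omega_2$, the function $U=u-\tu$ solves $\partial_tU-\nabla\cdot(D\nabla U)=c(t,x)U$, with $c$ locally bounded. A solution of such an equation that vanishes in $(0,\varepsilon)\times\omega'$, for a nonempty open subset $\omega'$ of the connected set $\Omega_2$, vanishes in $(0,\varepsilon)\times\Omega_2$ \cite{SS}. Hence $U=0$ there.

Assume that $\Omega_2\ne\Omega$, and take $z\in\Omega\cap\partial\Omega_2$. If $x_1\in\Omega_2$ is rational and close enough to $z$, then $z$ lies in a normal neighborhood of $x_1$, so that $z\in\V(D,x_1)$. Theorem \ref{th1} at $x_1$ gives $z\in\Omega_1$, and therefore $z\in\Omega_2$. This is a contradiction. $\Box$

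\medskip

\noindent\underline{Proof of Proposition \ref{prop}:} Part (a) is the symmetry argument of \cite{RC}. Let $D=\tD$ be constant, let $\mathcal R\ne\mathrm{Id}$ be an isometry fixing $x_0$, and let $\tf(x,u)=f(\mathcal Rx,u)$, with $f$ chosen so that $\tf\ne f$. By uniqueness, $\tu(t,x)=u(t,\mathcal Rx)$, and \eqref{meas} holds.

For (b), take $\xi=\rho\,\xi_0$ as in Section \ref{sec:res}. The proofs above show that the exceptional sets are contained in a countable union of closed sets, of the form $\bigcap_{n\ge n_0}Z_n(B,\nu)$ or $\{v:\|v\|_{H^{s+1}(\omega')}\le j\}$. These sets do not depend on $\bar u$, and they are null for every $\bar u\in X$. With positive probability, $\xi_0$ is positive on $\Ob$ and arbitrarily small in $H^{2p}(\Omega)$. Thus every neighborhood of $\bar u$ contains a function $v\ge\bar u$ outside these sets. They therefore have empty interior, both in $X$ and in the nonnegative cone. $\Box$

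\section{Stability}\label{sec:stab}

\noindent\underline{Proof of Theorem \ref{th3}:} It is enough to work on the event $u_0\in B$, where $B$ is a ball of integer radius centered at $0$. All the models under consideration belong to one set $\M_\nu$, and we may assume that $r<\varepsilon$. Here $Q_v=\mu-\tmu$ for every $v$.

Let $K'\subset\Omega$ be a compact convex set containing $x_0$ and a neighborhood of $K$. Let $I$ be the maximum of $|\int_0^{\sigma_*}(\mu-\tmu)(\Gamma(\lambda))\,d\lambda|$ over the segments $\Gamma:[0,\sigma_*]\to K'$ issued from $x_0$. Suppose that $|\mu-\tmu|=\delta$ at a point of $K$. Since $\mu-\tmu$ is bounded in $C^1$, it keeps its sign and has modulus at least $\delta/2$ on a radial segment of length $c\delta$ starting at this point. Therefore
\begin{equation}\label{st1}
\|\mu-\tmu\|_{L^\infty(K)}\le CI^{1/2}.
\end{equation}

\noindent\textit{Step 1: We bound $I$ by the measurement at imaginary times.}

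We claim that there is $n_1$, independent of $\mu$ and $\tmu$, such that $\theta$ is $n$-separated on $B$ whenever $n\ge n_1$ and $I\ge n^{-1/4}$. We repeat Steps 1 and 3 of the proof of Lemma \ref{lemSep} with a segment $\Gamma$ for which $I$ is attained. Since $D$ is constant, we can take for $\psi$ a linear function, for $\chi$ a translate of a fixed bump function, and for $\sigma_1-\sigma_*$ a fixed number. The constants in Lemma \ref{lemGO} are then uniform.

We have $\sigma_*\ge cn^{-1/4}$. We take $\eta$ of width $c'n^{-1/4}$, so that $I_v$ has a constant sign and $|I_v|\ge I/2$ on its support, and $\|\eta\|_{W^{2,1}}\le Cn^{1/2}$. Formula \eqref{Pjl} now gives
$$|P_{jj}|\ge cn^{-13/4},\qquad\sum_{l\ne j}|P_{jl}|\le Cn^{-9/2}.$$
So \eqref{P} still holds for large $n$, and the claim follows.

By Lemma \ref{lemProb}, there is almost surely $n_2\ge n_1$ such that $u_0\notin Z_n(B,\nu)$ for $n\ge n_2$. If $I>0$, we take $n=\max(n_2,\lceil I^{-4}\rceil)$. As $I$ is bounded above, we get
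\begin{equation}\label{st2}
\|\Phi_\theta(u_0)\|>\delta_n\ge c\,I^{4(3\kappa+3)},
\end{equation}
where $c>0$ depends on $u_0$, but not on $\mu$ or $\tmu$.

\medskip\noindent\textit{Step 2: We return to real times.}

The function $h(t)=(u-\tu)(t,x_0)$ is uniformly bounded and Lipschitz on $\Sigma_r$, holomorphic in the interior, and $|h|\le\mathcal E$ on $[0,r]$. On the rectangle $\{\lambda+i\tau:0\le\lambda\le r/2,\ 0\le\tau\le3r/4\}$, we compare the subharmonic function $\log|h|$ with the harmonic function
$$C+(\log\mathcal E)\,\sin(2\pi\lambda/r)\,\frac{\sinh(3\pi/2-2\pi\tau/r)}{\sinh(3\pi/2)} .$$
This gives $|h(\lambda+i\tau)|\le C\mathcal E^{c\lambda}$ for $\lambda\le r/4$ and $\tau\le r/2$. Hence $|h(i\tau)|\le C\lambda+C\mathcal E^{c\lambda}$. Choosing $\lambda=c''|\log\mathcal E|^{-1/2}$, we obtain
$$\|\Phi_\theta(u_0)\|\le C|\log\mathcal E|^{-1/2}.$$
Together with \eqref{st1} and \eqref{st2}, this proves the theorem with $\vartheta=1/(16(3\kappa+3))$. $\Box$

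\begin{remark}\rm
If $K$ has nonempty interior and $\varepsilon\le r/2$, the logarithm cannot be avoided, as the counting argument of Mandache \cite{Man} shows. By Taylor expansion on dyadic time intervals, the measurements can be sorted into $\exp(C|\log\mathcal E|^3)$ classes of diameter $\mathcal E$. On the other hand, there are $\exp(c\delta^{-N/L})$ admissible coefficients at mutual distance at least $\delta$ in $L^\infty(K)$. Two coefficients at distance at least $c|\log\mathcal E|^{-3L/N}$ must therefore fall in the same class.
\end{remark}

\section{Discussion}\label{sec:disc}

We have shown that one scalar time series almost surely determines a diffusion coefficient depending on $N$ variables and a reaction term depending on $N+1$ variables. The count of variables is misleading because the initial condition is rougher than the coefficients. Its small-scale fluctuations act as infinitely many known probes, and smooth coefficients have too little entropy to imitate the responses to all of them. At imaginary times, these probes travel to $x_0$ along geodesics. Their frequencies reveal $D$, and their amplitudes reveal the integrals of $\partial_uf(x,u_0(x))$ along the way. The roughness of $u_0$ is then used a second time: a function that is smooth in $x$ and analytic in $u$ cannot vanish on the graph of $u_0$ unless it vanishes identically.

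These results do not contain those of \cite{RC,CGHR}, which hold in dimension one for given initial conditions and for coefficients that are only H\"older continuous and piecewise analytic. We need smooth coefficients, analyticity in $u$, the compatibility conditions \eqref{comp}, and exact knowledge of $u_0$. We have not tried to optimize $p$, $L$ or $\vartheta$, and we do not provide a reconstruction algorithm. We do not know whether one point determines the model outside the closure of the visible set. Theorem \ref{th2} also says nothing about a prescribed $C^\infty$ initial condition.

\section*{Appendix A: solutions in complex time}

\noindent\textbf{Proof of Lemma \ref{lemA}:} All constants are uniform in $m\in\M_\nu$, $v\in B$ and $r\le1$.

\medskip\noindent\textit{Step 1: Products and compositions.}

Since $2p>N/2$, we have the Sobolev product rule
$$\|yz\|_{2p-j-l}\le C\|y\|_{2p-j}\|z\|_{2p-l},\qquad j,l\ge0,\ j+l\le2p .$$
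By Leibniz' formula, $E$ is an algebra. Let $u\in E$ take its values in $\Pi_\nu$, and let $F$ be one of $f$, $\partial_uf$, $\partial_u^2f$. Give weight $2$ to $\partial_t$ and weight $1$ to each space derivative. A derivative of $F(x,u)$ of weight at most $2p$ is a sum of products of a bounded function and of derivatives of $u$ of total weight at most $2p$. Hence
$$\|F(x,u)\|_E\le C(1+\|u\|_E)^{2p}.$$
As $\Pi_\nu$ is convex, the maps $u\mapsto f(x,u)$ and $u\mapsto\partial_uf(x,u)$ are Lipschitz in $E$ on bounded sets of such functions.

The same product rule shows that $v\mapsto v^{(j)}$ is continuous from $X$ to $H^{2p-2j}$ and bounded on $B$. The traces $\mathcal Bv^{(j)}$, $j<p$, vanish for $v\in g+C_c^\infty(\Omega)$ by \eqref{comp}. By density, they vanish for all $v\in X$.

\medskip\noindent\textit{Step 2: The linear problem.}

The operator $A=-\nabla\cdot D\nabla$, with domain $\{w\in H^2:\mathcal Bw=0\}$, is self-adjoint and nonnegative. Thus $e^{-tA}$ is a strongly continuous family of contractions of $L^2$ for $\mathrm{Re}\,t\ge0$, holomorphic for $\mathrm{Re}\,t>0$. Let $F\in E$ and $w_0\in H^{2p}$. Set $w_{j+1}=\nabla\cdot(D\nabla w_j)+\partial_t^jF(0)$, and assume that $\mathcal Bw_j=0$ for $j<p$. Define
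$$w(t)=e^{-tA}w_0+\int_0^te^{-t'A}F(t-t')\,dt',$$
where the integral is taken along the segment $[0,t]$. Differentiating successively, we find that $\partial_t^jw$, $j\le p$, is given by the same formula with $(w_j,\partial_t^jF)$ in place of $(w_0,F)$. In particular, it is continuous on $\Sigma_r$ with values in $L^2$, and
$$\|\partial_t^jw\|_0\le\|w_j\|_0+r\|F\|_E .$$
For $j<p$, $\partial_t^jw(t)$ belongs to the domain of $A$, and $A\partial_t^jw=\partial_t^jF-\partial_t^{j+1}w$. Moreover,
$$\|\partial_t^jF(t)\|_{2p-2j-2}\le\|w_{j+1}\|_{2p-2j-2}+C\|w_j\|_{2p-2j}+r\|F\|_E .$$
Applying elliptic regularity for $j=p-1,\dots,0$, we obtain $w\in E$ and
$$\|w\|_E\le C\Big(\sum_{j\le p}\|w_j\|_{2p-2j}+r\|F\|_E\Big).\eqno{(A.1)}$$

\noindent\textit{Step 3: We prove (a).}

Let $\mathcal Z$ be the closed set of the functions $u\in E$ such that $\|u\|_E\le M_0$ and $\partial_t^ju(0)=v^{(j)}$ for $j\le p$. It is nonempty if $M_0$ is large, independently of $r$. To see this, extend the $v^{(j)}$ to $\R^N$, and choose linear combinations $p_j(z)$ of $1,e^{-z},\dots,e^{-pz}$ such that $p_j^{(l)}(0)=\delta_{jl}$ for $j,l\le p$. Then the restriction to $\Omega$ of
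$$\sum_{j\le p}p_j\big(t(1-\Delta)\big)(1-\Delta)^{-j}v^{(j)}$$
is bounded in $E$ and has the required derivatives at $t=0$.

For $u\in\mathcal Z$ we have $|u(t,x)-v(x)|\le CrM_0$, so $u$ takes its values in $\Pi_\nu$ if $r$ is small. Apply Step 2 with $w_0=v$ and $F=f(x,u)$. Then $w_j=v^{(j)}$, and the boundary conditions hold by Step 1. By (A.1), if $M_0$ is large and then $r$ is small, the map $u\mapsto w$ sends $\mathcal Z$ into itself. It is a contraction, because the difference of two images has vanishing derivatives at $t=0$ up to order $p$. For real $t$, its fixed point is the classical solution, by uniqueness.

\medskip\noindent\textit{Step 4: We prove (b), (c) and (d).}

Let $q$ belong to a fixed bounded subset of $E$, and let $y\in E$ satisfy $\mathcal By=0$ and $\partial_ty+Ay=qy+F$, with $F\in E$. By induction, $\|\partial_t^jy(0)\|_{2p-2j}\le C(\|y(0)\|_{2p}+\|F\|_E)$. After decreasing $r$, (A.1) gives
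$$\|y\|_E\le C(\|y(0)\|_{2p}+\|F\|_E).\eqno{(A.2)}$$
The solution in (b) is obtained by the fixed point argument of Step 3. Its formal derivatives at $t=0$ belong to $H_0^{2p-2j}$, so they satisfy the boundary condition for $j<p$. Uniqueness and the bound follow from (A.2).

The function $U=u[v']-u[v'']$ solves $\partial_tU+AU=\hat qU$, with $\hat q=\int_0^1\partial_uf(x,u[v'']+\lambda U)\,d\lambda$. By (A.2), $\|U\|_E\le C\|v'-v''\|_{2p}$. This Lipschitz bound and Step 1 give
$$\|\hat q-q_v\|_E\le C(\|v'-v\|_{2p}+\|v''-v\|_{2p}).$$
Then (c) follows from (A.2), applied to $y=U-w_v[v'-v'']$ with $q=q_v$ and $F=(\hat q-q_v)U$.

Finally, $y=u[v]-\tu[v]$ vanishes at $t=0$ and solves
$$\partial_ty+Ay=f(x,u)-f(x,\tu)+(f-\tf)(x,\tu)+\nabla\cdot((D-\tD)\nabla\tu).$$
The right-hand side is bounded in $L^2$ by $C\|y\|_0+C\,d(m,\tilde m)$. Gronwall's lemma along the segments $[0,t]$ gives $\|y\|_0\le C\,d(m,\tilde m)$. Since $\|y\|_N\le C$, (d) follows from \eqref{GN}. $\Box$

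\end{document}
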